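\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\bh}{\mathbf h}
\newcommand{\hh}{\hat{\mathbf h}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\rr}{\mathsf r}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\us}{\underline s}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

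\title{Generalisation Error of Mean-Field Neural ODEs\\ without Strong Regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabir, \v Si\v ska and Szpruch bounded the generalisation error of mean-field neural ODEs trained by noisy gradient descent under strong entropic regularisation. We study the same algorithm, and its version for finite residual networks, at an arbitrary noise level. For smooth coefficients we show that a randomly stopped iterate solves the population Pontryagin system up to an explicit error in training time, sample size, width, depth and learning rate. For analytic coefficients, every data distribution and every noise level outside a discrete set, the same rates hold for the distance of the risk to the finite set of stationary risks. No convexity, uniqueness or non-degeneracy is assumed, and the exponents are optimal. From an initial law below the second critical level, the target is the risk of the global minimisers. Examples show that neither this last condition nor the exceptional set can be removed.
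\end{abstract}

\section{Introduction}

A deep residual network can be viewed as a controlled ODE in which the control at each depth is a distribution of weights. Jabir, \v Si\v ska and Szpruch \cite{JSS} used this viewpoint to analyse a complete training algorithm. Let $J$ be the population risk, and let $\nu^\star$ minimise $J^\sigma=J+\frac{\sigma^2}2\Ent$, the entropy being relative to a $\kappa$-strongly log-concave prior. Let $\nu_S$ be the output of noisy gradient descent with $N_1$ samples, $N_2$ particles, learning rate $h$ and training time $S$. Their generalisation theorem \cite[Section 2.3]{JSS} states that
\begin{equation}\label{eq:jss}
\EE|J(\nu_S)-J(\nu^\star)|^2\le c\Big(e^{-\lambda S}+\frac1{N_1}+\frac1{N_2}+h\Big)
\quad\text{if $\sigma^2\kappa$ is large enough.}
\end{equation}
The hypothesis makes the dynamics contractive, but it also keeps the trained network close to the prior. We ask what remains of \eqref{eq:jss} without it.

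\subsection{Overview of the main results}

We treat the scheme of \cite{JSS} (Scheme A) and noisy gradient descent on a network with $n$ layers of width $N_2$ (Scheme B). Their respective error levels are
\begin{equation}\label{eq:eps}
\eps=\frac1{N_1}+\frac1{N_2}+p^2h^2,\qquad
\eps=\frac1{N_1}+\frac1{nN_2}+\frac1{n^2}+p^2h^2,
\end{equation}
where $p$ is the number of parameters of one neuron.

\subsubsection*{Generalisation error at small noise}

For small $\sigma$ the estimate \eqref{eq:jss} is false, even for the square loss, because the algorithm can be trapped (Proposition \ref{pr:sharp}). The natural target is then the set $\mathcal R_\sigma$ of risks of the stationary points of $J^\sigma$. Let $\bar\nu_S$ be the iterate at a uniform random time in $[0,S]$. Our main result, Theorem \ref{th:main}, says that for analytic coefficients and all $\sigma$ outside a discrete set, $\mathcal R_\sigma$ is finite and
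\[
\EE\dist\big(J(\bar\nu_S),\mathcal R_\sigma\big)^2\le C\,(S^{-1}+\eps)\qquad\text{for all }S>0 .
\]
If the initial law lies below the second critical level of $J^\sigma$, then $\mathcal R_\sigma$ can be replaced by $J(\nu^\star)$, for a number of steps exponential in the number of particles. The minimisers may be degenerate and may form a continuum. Degeneracy slows down the convergence of the weights, but it affects these rates for the risk only at isolated noise levels.

\subsubsection*{Dimension-free estimates}

The constant $C$ depends on the problem. It comes from a deterministic inequality, which we combine with a bound on the residual of the Pontryagin system. That bound holds for every $\sigma>0$ with a constant independent of the dimensions and of the data distribution (Theorem \ref{th:res}). Under a stability condition on the population problem, the last iterate has error $c(e^{-\lambda S}+\eps)$ with dimension-free $c,\lambda$ (Theorem \ref{th:last}). This includes the regime of \eqref{eq:jss}, where it improves $h$ to $h^2$ and, for Scheme B, $1/N_2$ to $1/(nN_2)$.

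We ask for more regularity than \cite{JSS}: four bounded derivatives, and an initial law with a square integrable density. The factor $p$ in \eqref{eq:eps} has a counterpart in the Euler estimate of \cite{JSS}, which involves the second moment of the weights. We do not optimise the dependence on $p$ or $\sigma$. In the degenerate case our rates are proved for the randomly stopped iterate only.

\subsection{Related work}

The mean-field dynamics was also studied by Hu, Kazeykina and Ren \cite{HKR}. Bonnet et al.\ \cite{BCFH} proved generalisation estimates under strong moment regularisation. The closest work at small $\sigma$ is that of Daudin and Delarue \cite{DD}. For an open dense set of data distributions they obtain a unique non-degenerate minimiser and a local Polyak--\L ojasiewicz inequality. They work at the mean-field level and allow unbounded coefficients. Here the data distribution is arbitrary and the algorithm is fully discrete. Isobe \cite{Is} used analyticity, through a \L ojasiewicz--Simon inequality, for a noiseless model.

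The rate $1/n^2+1/(nN_2)$ was found by Chizat \cite{Ch} for a fixed training horizon; see also \cite{GR}. Long-time estimates for mean-field Langevin particles are known for convex energies \cite{CRW}, and under a Polyak--\L ojasiewicz inequality when the minimiser is unique and the non-convex part is finite-dimensional \cite{M26}. Exponentially long confinement near minimisers is known for several pair interactions \cite{M25,Ba}. Rademacher bounds for mean-field ResNets over small entropy balls appear in \cite{CLL}.

Several of our tools have earlier sources. Averaged Fisher information as a stationarity criterion is from \cite{BCESZ}, and the conditioning that gives $h^2$ is from \cite{MFWB}. One-particle conditional log-Sobolev inequalities are used in \cite{CRW}. Lemma \ref{le:stein} adapts Chatterjee's derivation of mean-field equations \cite{Cha} to laws out of equilibrium, and the lower bound in \eqref{eq:sand} is a conditioning argument in the spirit of \cite{JKR}. Proposition \ref{pr:ulln} combines antithetic sampling \cite{ST} with PAC-Bayesian chaining \cite{AB}. Lemma \ref{le:bertini} is a real relative of Teissier's idealistic Bertini theorem \cite{Te}.

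\subsection{Example of application}

\begin{example}[Regression]
Let inputs $\xi$ and labels $\zeta$ have any joint law with bounded support. Take
\[
g=|x-\zeta|^2,\qquad \phi=\chi(a_1)\tanh(\chi(a_2)\cdot x+a_3),\qquad \chi(a)=\frac a{\sqrt{1+|a|^2/A^2}},
\]
with any clipping radius $A$, and use a Gaussian prior as the initial law. Assumptions \ref{as:1} and \ref{as:2} below hold. The bound $L$ depends only on $A$ and the radius of the data.
\end{example}

\section{Main results}

\subsection{Statement of problem}

Data $z=(\xi,\zeta)$ have law $\M$ on a Polish space $\R^d\times\mathcal S$, and $\M^{N_1}$ is the empirical law of $N_1$ independent samples. We rescale the depth to $[0,1]$ and absorb any running cost into an extra coordinate of the state. Let $E=[0,1]\times\R^p$ and let $\V$ be the set of controls $\nu=\nu_t(da)\,dt\in\mathcal P(E)$. The prior is $\gamma=e^{-U}da$. We put $\bg=dt\otimes\gamma$ and $\tau=\sigma^2/2$, write $H$ for relative entropy and set $\Ent(\nu)=H(\nu|\bg)$. The norm $\|\cdot\|$ is that of $L^2(\bg)$ or $\R\times L^2(\bg)$.

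For $\nu\in\V$ the forward and adjoint equations are
\[
\dot X_t=\int\phi_t(X_t,a,z)\,\nu_t(da),\qquad
\dot P_t=-\int\nabla_x\phi_t(X_t,a,z)^\top P_t\,\nu_t(da),
\]
with $X_0=\xi$ and $P_1=\nabla_xg(X_1,z)$. The risk and its flat derivative, the averaged Hamiltonian, are
\[
J(\nu)=\int g(X_1,z)\,\M(dz),\qquad \bh[\nu](t,a)=\int P_t\cdot\phi_t(X_t,a,z)\,\M(dz),
\]
and $J^\sigma=J+\tau\Ent$. For bounded $u:E\to\R$ let $\Gamma[u]\in\V$ be given by $\Gamma[u]_t\propto e^{-u(t,\cdot)/\tau}\gamma$, and put $G\nu=\Gamma[\bh[\nu]]$. The Pontryagin system of \cite{JSS} reads $\nu=G\nu$. We call its solutions \emph{stationary} and denote by $\mathcal R_\sigma$ the set of their risks. Minimisers of $J^\sigma$ exist and are stationary (Lemma \ref{le:comp}). The first two critical levels are
\[
\ell_0=\min J^\sigma,\qquad \ell_1=\inf\{J^\sigma(\nu):\nu\text{ stationary},\ J^\sigma(\nu)>\ell_0\}\in[\ell_0,\infty].
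\]
We measure the failure of the Pontryagin system by the \emph{residual}
\[
r(\nu)=\|\Lambda(\nu)-\Lambda(G\nu)\|,\qquad \Lambda(\nu)=(J(\nu),\bh[\nu]).
\]

Let $I_0,\dots,I_{n-1}$ be the uniform partition of $[0,1]$. A function or control is \emph{layered} if it is constant in $t$ on each $I_k$. For any $w\in\mathcal P(E)$, the $n$-layer network and its back-propagation are
\begin{equation}\label{eq:net}
x_{k+1}=x_k+\int_{I_k\times\R^p}\phi_{k/n}(x_k,a,z)\,dw,\qquad
q_k=q_{k+1}+\int_{I_k\times\R^p}\nabla_x\phi_{k/n}(x_k,a,z)^\top q_{k+1}\,dw,
\end{equation}
with $x_0=\xi$ and $q_n=\nabla_xg(x_n,z)$. Let $\Lambda_n(w,z)$ be the pair formed by $g(x_n,z)$ and its flat derivative, which equals $q_{k+1}\cdot\phi_{k/n}(x_k,a,z)$ on $I_k\times\R^p$. Its averages under $\M$ and $\M^{N_1}$ are written $\Lambda_n=(J_n,\bh_n)$ and $\hat\Lambda=(\hat J,\hh)$.

Fix an initial control $\nu^0$ and times $0=s_0<s_1<\cdots\to\infty$ with $s_{l+1}-s_l\le h$. The sample, the initial weights and the Brownian motions $B^j$ are independent.

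\paragraph{Scheme A \cite{JSS}.} Put $N=N_2$. Start from $N$ i.i.d.\ measurable processes $(\theta^j_{0,t})_t$ with marginals $\nu^0_t$, and iterate
\[
\theta^j_{s_{l+1},t}=\theta^j_{s_l,t}-(s_{l+1}-s_l)\big(\nabla_a\bh^{N_1}[\nu_{s_l}](t,\theta^j_{s_l,t})+\tau\nabla U(\theta^j_{s_l,t})\big)+\sigma(B^j_{s_{l+1}}-B^j_{s_l}).
\]
Here $\nu_{s_l,t}=\frac1N\sum_j\delta_{\theta^j_{s_l,t}}$, and $\bh^{N_1}$ is $\bh$ computed with $\M^{N_1}$.

\paragraph{Scheme B.} Put $N=nN_2$. Neuron $j\le N$ belongs to layer $k(j)$, and each layer has $N/n$ neurons. For $\theta\in(\R^p)^N$ let $\nu^\theta$ be the layered control given on $I_k$ by the empirical law of layer $k$, and let
\[
V(\theta)=N\hat J(\nu^\theta)+\tau\sum_jU(\theta^j).
\]
Start from independent $\theta^j_0\sim n\int_{I_{k(j)}}\nu^0_t\,dt$ and iterate
\[
\theta_{s_{l+1}}=\theta_{s_l}-(s_{l+1}-s_l)\nabla V(\theta_{s_l})+\sigma(B_{s_{l+1}}-B_{s_l}),\qquad \nu_{s_l}=\nu^{\theta_{s_l}}.
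\]
Since $|J_n-J|\le c/n$ on $\V$, all our bounds also hold for the test risk $J_n$ of this finite network.

\medskip
In both schemes $\us$ is the last grid time not exceeding $s$, and $\nu_s=\nu_{\us}$. We write $\bar\nu_S$ for $\nu_s$ at an independent time $s$ uniform on $[0,S]$. The number $\eps$ is given by \eqref{eq:eps}.

\subsection{Assumptions and theorems}

Derivatives are measured in operator norm.

\begin{assumption}\label{as:1}
\begin{enumerate}[i)]
\item $|\phi|\le L_0\le L$. On $\{|x-\xi|<L_0+1\}$, the measurable functions $\phi$ and $g$ are $C^4$ in $(x,a)$ and are bounded by $L$ together with these derivatives. There, $\phi,\nabla_x\phi,\nabla_a\phi$ are $L$-Lipschitz in $t$.
\item $U\in C^3$, $0<\kappa I\le\nabla^2U\le L'I$ and $|\nabla^3U|\le L'$.
\item $\|d\nu^0/d\bg\|\le L'$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:2}
For some $\delta_0>0$, the maps $\phi_t(\cdot,a,z)$ and $g(\cdot,z)$ extend holomorphically to the complex $\delta_0$-neighbourhood of $\{x\in\R^d:|x-\xi|\le L_0\}$, with a bound uniform in $(t,a,z)$.
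\end{assumption}

Assumption \ref{as:1} is in force throughout. Constants $c$ depend only on $L,L',\kappa,\sigma$. Constants $C$ may depend on $\phi,g,U,\M,\sigma,\nu^0$. Neither depends on $S,N_1,N_2,n$ or the time grid. The theorems hold for both schemes.

\begin{theorem}[Pontryagin residual]\label{th:res}
For every $\sigma>0$ and $S>0$ we have $\EE\,r(\bar\nu_S)^2\le c\,(S^{-1}+\eps)$.
\end{theorem}

\subsection{Generalisation error}

\begin{theorem}\label{th:main}
Let Assumption \ref{as:2} hold. There is a set $\Sigma\subset(0,\infty)$, determined by $\phi,g,U,\M$, which is finite or a sequence tending to $0$, such that the following holds for $\sigma\notin\Sigma$.
\begin{enumerate}[i)]
\item The set $\mathcal R_\sigma$ is finite, and for all $S>0$
\[
\EE\dist\big(J(\bar\nu_S),\mathcal R_\sigma\big)^2\le C\,(S^{-1}+\eps).
\]
\item All minimisers of $J^\sigma$ have the same risk $J^\star$, and $\ell_1>\ell_0$. If $J^\sigma(\nu^0)<\ell_1$, then
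\[
\EE|J(\bar\nu_S)-J^\star|^2\le C\,(S^{-1}+\eps)
\]
whenever $[0,S]$ contains at most $e^{N/C}$ steps. If $\ell_1=\infty$, the number of steps is unrestricted.
\end{enumerate}
For $\sigma\in\Sigma$, the inequality in i) holds with $C(S^{-1}+\eps)^\beta$ on the right, for some $\beta>0$.
\end{theorem}

We call a stationary $\nu^\star$ \emph{non-degenerate} if $1$ is not an eigenvalue of the derivative of $u\mapsto\bh[\Gamma[u]]$ on $C_b(E)$ at $\bh[\nu^\star]$. This means that the linearised Pontryagin system has only the zero solution.

\begin{theorem}[Last iterate]\label{th:last}
Let $\sigma>0$ and let $\nu^\star$ minimise $J^\sigma$.
\begin{enumerate}[i)]
\item Suppose that
\begin{equation}\label{eq:stab}
\|\Lambda(\nu)-\Lambda(\nu^\star)\|\le K\,r(\nu)\qquad\text{for all }\nu\in\V.
\end{equation}
Then, with $c_K,\lambda>0$ depending only on $K,L,L',\kappa,\sigma$, for all $S\ge0$
\begin{equation}\label{eq:last}
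\EE|J(\nu_S)-J(\nu^\star)|^2\le c_K\,(e^{-\lambda S}+\eps).
\end{equation}
\item If $\sigma^2\kappa$ exceeds a constant depending only on $L$, then \eqref{eq:stab} holds with $K\le c$.
\item If $\nu^\star$ is the unique minimiser and is non-degenerate, and $J^\sigma(\nu^0)<\ell_1$, then \eqref{eq:last} holds with $c_K=1/\lambda=C$ whenever $[0,S]$ contains at most $e^{N/C}$ steps.
\end{enumerate}
\end{theorem}

\subsection{Sharpness}

\begin{proposition}\label{pr:sharp}
Each of the following occurs under Assumptions \ref{as:1} and \ref{as:2}, with $p=1$, a Gaussian prior and $\nu^0=\bg$.
\begin{enumerate}[i)]
\item The loss is a square and, for each small $\sigma$, minimisers have risk at most $1/2$. Yet for $\tau h\le1$ (and $n$ large in Scheme B), the first $e^{N/C}$ iterates all have risk at least $9/10$ with probability at least $1-Ce^{-N/C}$.
\item At one value of $\sigma$ there is exactly one stationary control, but $\liminf\EE|J(\bar\nu_S)-J^\star|^2\ge N_1^{-2/3}/C$ as $S,n,N_2\to\infty$ and $h\to0$.
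\item Condition \eqref{eq:stab} holds with $K=1$, and the mean square error of the test risk at $\bar\nu_S$ is at least of order $1/N_1$ when the other parameters are sent to their limits. The same is true of $1/S$, of $1/N+h^2$ and, in Scheme B, of $1/n^2$.
\end{enumerate}
\end{proposition}

\section{Proofs}

\subsection{Outline}

The free energy of the finite network dissipates its Fisher information, which is therefore small on average (Section \ref{se:time}). Small Fisher information forces a small residual (Section \ref{se:static}), once the sampling error is controlled uniformly (Section \ref{se:data}). Section \ref{se:conf} shows that the algorithm does not climb to higher critical levels. Section \ref{se:risk} bounds the error in the risk linearly by the residual, for $\sigma\notin\Sigma$.

Routine regularity estimates are in Appendix \ref{se:app}. For the Bakry--\'Emery and Holley--Stroock criteria, tensorisation of entropy and bounded-difference inequalities we refer to \cite{Le}. We often use
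\begin{equation}\label{eq:dv}
\int F\,d\rho\le H(\rho|\rho')+\log\int e^F\,d\rho'.
\end{equation}
A map $F$ from $\mathcal P(E)$ to a separable Hilbert space is called \emph{$i$-smooth} if it has layered flat derivatives $F',\dots,F^{(i)}$, and these and $F$ are bounded by $c$. Lemma \ref{le:reg} shows that $\Lambda_n(\cdot,z)$, $\Lambda_n$ and $\hat\Lambda$ are $3$-smooth.

\subsection{A uniform law of large numbers}\label{se:data}

\begin{lemma}\label{le:samp}
Let $w^m$ be the empirical law of $m$ independent samples $\omega_i$ from $w\in\mathcal P(E)$. If $F$ is $2$-smooth, then $|\EE F(w^m)-F(w)|+\EE|F(w^m)-F(w)|^2\le c/m$. If $F$ is $3$-smooth, then
\[
\EE\Big|F(w^m)-F(w)-\int F'(w)\,d(w^m-w)\Big|^2\le c/m^2 .
\]
\end{lemma}

\begin{proof}
Put $v_i=(1-\frac im)w+\frac1m\sum_{l\le i}\delta_{\omega_l}$. Then
\[
F(v_i)-F(v_{i-1})=\frac1m\int F'(v_{i-1})\,d(\delta_{\omega_i}-w)+O(m^{-2}),
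\]
and the integrals are bounded martingale differences. This gives the first claim, with any $v_i$ in place of $w^m$. The quantity in the second claim is $\frac1m\sum_i\int(F'(v_{i-1})-F'(w))\,d(\delta_{\omega_i}-w)+O(1/m)$. These martingale differences have second moment at most $c/m$, by the first claim for $F'(\cdot\,;\omega)$.
\end{proof}

Fix $K_0\le c$ which bounds $\Ent(\nu^0)$ and $\Ent(\Gamma[u])$ for all $u$ obeying the uniform bound on Hamiltonians in Lemma \ref{le:reg}. Put
\[
\D=\sup\{\|\hat\Lambda(w)-\Lambda_n(w)\|:H(w|\bg)\le K_0\}.
\]

\begin{proposition}\label{pr:ulln}
$\EE\D^2\le c/N_1$.
\end{proposition}

\begin{proof}
Write $F=\Lambda_n(\cdot,z)$ and $D_0(\omega_1,z)=F(\delta_{\omega_1})$. For $i\ge1$ and $m=2^i$ let
\[
D_i(\omega_1,\dots,\omega_m,z)=F(w^m)-\tfrac12F(w')-\tfrac12F(w''),
\]
where $w',w''$ are the empirical laws of the two halves of the sample. The linear terms cancel, so Lemma \ref{le:samp} gives, for every $w$ and $z$,
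\[
F(w)=\sum_{i\ge0}\int D_i\,dw^{\otimes2^i},\qquad \int\|D_i\|^2dw^{\otimes 2^i}\le c\,4^{-i}.
\]
With independent signs $\epsilon_l$, put $Y_i=\frac1{N_1}\sum_l\epsilon_lD_i(\cdot,z_l)$ and $A_i=\frac1{N_1}\sum_l\|D_i(\cdot,z_l)\|^2$. Let
\[
Z_i=\int\exp\big(N_1\|Y_i\|^2/(4A_i)\big)\,d\bg^{\otimes2^i}\ge1,\qquad 0/0:=0 .
\]
Khintchine's inequality $\EE\|\sum\epsilon_ly_l\|^{2k}\le(2k-1)!!\,(\sum\|y_l\|^2)^k$ gives $\EE Z_i\le\sqrt2$. If $H(w|\bg)\le K_0$, then Cauchy--Schwarz and \eqref{eq:dv} give
\[
\Big\|\int Y_i\,dw^{\otimes2^i}\Big\|^2\le\int A_i\,dw^{\otimes2^i}\int\frac{\|Y_i\|^2}{A_i}\,dw^{\otimes2^i}\le\frac{c\,4^{-i}}{N_1}\,(2^iK_0+\log Z_i).
\]
The right side does not depend on $w$. By symmetrisation and Minkowski's inequality, $(\EE\D^2)^{1/2}\le cN_1^{-1/2}\sum_i2^{-i/2}$.
\end{proof}

\emph{From now on we condition on the training sample.} We prove the theorems with
\[
\he=\D^2+1/N+1/n^2+p^2h^2
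\]
in place of $\eps$, and Proposition \ref{pr:ulln} then removes the conditioning. For Scheme A we use the notation of Scheme B for an auxiliary network with $n=N$ layers of width one.

\subsection{From Fisher information to the Pontryagin system}\label{se:static}

Let $\pi\propto e^{-V/\tau}$. For a law $\rho$ on $(\R^p)^N$ put
\[
\F(\rho)=\EE_\rho\hat J(\nu^\theta)+\frac\tau NH(\rho|\gamma^{\otimes N})=\frac\tau NH(\rho|\pi)+\text{const},\qquad
\iota(\rho)=\frac1N\int\Big|\nabla\log\frac\rho\pi\Big|^2d\rho .
\]
Let $\rho_j,\pi_j$ be the conditional laws of $\theta^j$ given the other neurons. For a layered function or control, the subscript $j$ denotes its value on layer $k(j)$.

A function of $\theta$ has \emph{small differences} if it is bounded by $c$ and changes by at most $c/N$ when one neuron is changed. Here functions on $E$ carry the supremum norm, and layered controls carry the largest total variation over the layers.

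\begin{lemma}\label{le:stein}
Let $\mu^\theta$ be a layered control and $\psi^\theta$ a layered Hilbert-valued function, both with small differences. Put $R=\int\psi^\theta d(\nu^\theta-\mu^\theta)$. Then
\begin{align}
\EE_\rho R&=\frac1N\sum_j\EE_\rho\int\psi^\theta_j\,d(\rho_j-\mu_j^\theta)+O(1/N),\label{eq:st1}\\
\EE_\rho|R|^2&\le\frac cN+\frac cN\sum_j\EE_\rho\|\rho_j-\mu_j^\theta\|_\TV^2.\label{eq:st2}
\end{align}
The bound \eqref{eq:st2} also holds for $R=F(\nu^\theta)-F(\mu^\theta)$ if $F$ is $2$-smooth.
\end{lemma}

\begin{proof}
We have $R=\frac1N\sum_j(\psi_j^\theta(\theta^j)-\int\psi_j^\theta d\mu_j^\theta)$. In $\psi_j^\theta(\theta^j)$, set the $j$th neuron of the superscript to $0$, condition on the other neurons, and restore the superscript. This costs $O(1/N)$ and proves \eqref{eq:st1}.

The variable $R$ has small differences, hence so has $\langle R,\psi^\theta\rangle$. Applying \eqref{eq:st1} to this function gives
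\[
\EE_\rho|R|^2\le\frac cN+\frac cN\sum_j\EE_\rho\big[|R|\,\|\rho_j-\mu^\theta_j\|_\TV\big],
\]
and Young's inequality yields \eqref{eq:st2}. For the last claim take $\psi^\theta=\int_0^1F'(\mu^\theta+y(\nu^\theta-\mu^\theta))\,dy$.
\end{proof}

Let $\hat\mu^\theta=\Gamma[\hh[\nu^\theta]]$, which has small differences, and define
\begin{align*}
\G(\theta)&=\hat J(\nu^\theta)+\tau\int\log\frac{d\hat\mu^\theta}{d\bg}\,d\nu^\theta,\\
\rr(\theta)&=r(\nu^\theta)+\|\hat\Lambda(\nu^\theta)-\Lambda(\nu^\theta)\|+|\G(\theta)-J^\sigma(G\nu^\theta)|.
\end{align*}
By Lemma \ref{le:reg}, both functions are bounded by $c$ and are $cN^{-1/2}$-Lipschitz.

\begin{proposition}\label{pr:static}
For every $\rho$,
\begin{gather}
\EE_\rho\rr^2\le c\,(\iota(\rho)+\he),\label{eq:static}\\
\EE_\rho\G-cN^{-1/2}\le\F(\rho)\le\EE_\rho\G+c\,(\iota(\rho)+1/N).\label{eq:sand}
\end{gather}
\end{proposition}

\begin{proof}
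\textbf{Step 1.} Moving neuron $j$ to $a$ changes $N\hat J(\nu^\theta)$ by $\hh[\nu^\theta]_j(a)-\hh[\nu^\theta]_j(\theta^j)+O(1/N)$. Hence
\begin{equation}\label{eq:cond}
|\log(d\pi_j/d\hat\mu^\theta_j)|\le c/N .
\end{equation}
In particular $|\log(d\pi_j/d\gamma)|\le c$, so $\pi_j$ satisfies a log-Sobolev inequality with constant $c$. Summing these inequalities gives
\begin{equation}\label{eq:lsi}
\frac1N\sum_j\EE_\rho H(\rho_j|\pi_j)\le c\,\iota(\rho).
\end{equation}

\textbf{Step 2.} Put
\[
Y=\|\hat\Lambda(\nu^\theta)-\hat\Lambda(\hat\mu^\theta)\|+\|\Lambda_n(\nu^\theta)-\Lambda_n(\hat\mu^\theta)\|+\Big|\int\hh[\nu^\theta]\,d(\nu^\theta-\hat\mu^\theta)\Big|+\D+\frac1n .
\]
Lemma \ref{le:stein}, Step 1 and Pinsker's inequality give $\EE_\rho Y^2\le c(\iota(\rho)+\he)$. Passing through $\hat\mu^\theta$, whose entropy is at most $K_0$, we get $\|\hat\Lambda(\nu^\theta)-\Lambda(\nu^\theta)\|\le cY$. The densities of $\hat\mu^\theta$ and $G\nu^\theta$ are therefore within $cY$ in $L^2(\bg)$, and
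\[
r(\nu^\theta)\le\|\Lambda(\nu^\theta)-\Lambda(\hat\mu^\theta)\|+cY\le cY.
\]
Finally, $\G=\hat J(\nu^\theta)+\tau\Ent(\hat\mu^\theta)-\int\hh[\nu^\theta]\,d(\nu^\theta-\hat\mu^\theta)$ is within $cY$ of $J^\sigma(G\nu^\theta)$. This proves \eqref{eq:static}.

\textbf{Step 3.} By tensorisation,
\[
H(\rho|\gamma^{\otimes N})\le\sum_j\EE_\rho H(\rho_j|\gamma)=\sum_j\EE_\rho\Big[H(\rho_j|\pi_j)+\log\frac{d\pi_j}{d\gamma}(\theta^j)\Big].
\]
With \eqref{eq:cond} and \eqref{eq:lsi}, this is the upper bound in \eqref{eq:sand}.

For the lower bound, draw $m$ independent samples from $\nu^\theta$ by choosing uniform indices, which form a set $A$, and uniform depths in their layers. Let $w^m$ be their empirical law and $\varsigma$ the density of $\Gamma[\hh[w^m]]$. For fixed indices, $\varsigma$ depends only on $(\theta^j)_{j\in A}$. So $\prod_{j\notin A}\varsigma_j(\theta^j)$ is a probability density with respect to $\gamma^{\otimes N}$, and \eqref{eq:dv} gives
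\[
\frac1NH(\rho|\gamma^{\otimes N})\ge\EE_\rho\int\log\varsigma\,d\nu^\theta-\frac{cm}N .
\]
For fixed $\theta$, the map $w\mapsto\int\log(d\Gamma[\hh[w]]/d\bg)\,d\nu^\theta$ is $2$-smooth. By Lemma \ref{le:samp}, averaging over the indices replaces $\varsigma$ by $d\hat\mu^\theta/d\bg$ at a cost $c/m$. Take $m=\lceil\sqrt N\rceil$.
\end{proof}

\subsection{Time discretisation and proof of Theorem \ref{th:res}}\label{se:time}

Scheme A uses the same noise in all layers, so it does not discretise a reversible diffusion. It contains, however, a subnetwork which nearly follows Scheme B.

\begin{lemma}\label{le:sub}
For both schemes there are a Brownian motion $B$ and an adapted process $\theta$ in $(\R^p)^N$, initialised as in Scheme B, such that
\begin{equation}\label{eq:sde}
d\theta_s=-(\nabla V(\theta_{\us})+f_{\us})\,ds+\sigma\,dB_s,
\end{equation}
with adapted $f$, and for every $l$
\begin{equation}\label{eq:sub}
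\EE e^{|f_{s_l}|^2/c}\le2,\qquad \EE\|\Lambda(\nu_{s_l})-\Lambda(\nu^{\theta_{s_l}})\|^2\le c/N.
\end{equation}
\end{lemma}

\begin{proof}
For Scheme B take $f=0$. For Scheme A, number particles and layers by the same set. At time zero choose, independently of everything else, a uniform permutation $\varpi$ and uniform points $t_k\in I_k$. Put $\theta^k_{s_l}=\theta^{\varpi(k)}_{s_l,t_k}$ and $B=(B^{\varpi(k)})_k$. The initial law is as required, and the interpolation \eqref{eq:sde} holds with
\[
f^k_{s_l}=\nabla_a\big(\bh^{N_1}[\nu_{s_l}]-\hh[\nu^{\theta_{s_l}}]\big)(t_k,\theta^k_{s_l}).
\]

Condition on the full particle system and write $\theta=\theta_{s_l}$. Let $\mu$ be the average of $\nu_{s_l}$ over each $I_k$. Let $F(w)$ be the function $(k,z)\mapsto(x_k,q_{k+1},x_n)$, as an element of $L^2$ of the uniform law in $k$ times $\M+\M^{N_1}$. Then $F$ is $2$-smooth and $F(\mu)=F(\nu_{s_l})$. With $R=F(\nu^\theta)-F(\mu)$, Lemma \ref{le:reg} gives
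\[
N^{-1/2}|f_{s_l}|+\|\Lambda(\nu_{s_l})-\Lambda(\nu^\theta)\|\le c\,(|R|+1/N).
\]

As in Lemma \ref{le:stein}, $R=\frac1N\sum_k\psi_k^\theta(\theta^k)$, where $\psi^\theta$ has small differences and, after centring, $\int\psi^\theta_kd\mu_k=0$. Fix $k$. Exchange $\varpi(k)$ with $\varpi(k')$ for a uniform $k'$, and resample $t_k$. The new configuration $\tilde\theta$ has the law of $\theta$ and differs from it in at most two neurons. Given $\theta$, the neuron $\tilde\theta^k$ has law $\mu_k$. Hence
\[
\EE\langle R(\theta),\psi_k^\theta(\theta^k)\rangle=\EE\langle R(\theta),\psi^\theta_k(\tilde\theta^k)\rangle+O(1/N)=O(1/N),
\]
so $\EE|R|^2\le c/N$. The bounded-difference inequality for permutations and independent variables now gives $\EE e^{N|R|^2/c}\le2$, and \eqref{eq:sub} follows.
\end{proof}

We use the following standard facts; see \cite[Theorem 7.4.1]{BKRS} and \cite[Theorem 8.3.1, Section 10.1.2]{AGS}. Let
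\[
d\theta_s=(-\nabla V(\theta_s)+e_s)\,ds+\sigma\,dB_s,
\]
with $\nabla^2V$ bounded, $e$ progressive and $\EE|e_s|^2$ locally integrable. Let $\rho_s$ be the law of $\theta_s$, assume $H(\rho_0|\pi)<\infty$, and put $\bar e_s=\EE[e_s|\theta_s]$. Then $\iota(\rho_s)$ is locally integrable, and $\rho_s$ solves the continuity equation with velocity $v_s=-\tau\nabla\log(\rho_s/\pi)+\bar e_s$. Its speed in $W_2$ is at most $\|v_s\|_{L^2(\rho_s)}$, and $H(\rho_s|\pi)$ is absolutely continuous with derivative $\int\nabla\log(\rho_s/\pi)\cdot v_s\,d\rho_s$. Consequently
\begin{equation}\label{eq:diss0}
\frac d{ds}\F(\rho_s)\le-\frac{\tau^2}2\iota(\rho_s)+\frac1{2N}\EE|\bar e_s|^2 .
\end{equation}

The quantities estimated in the theorems are bounded, so we may assume that $h\le1/c$ for a large $c\ge1$.

\begin{lemma}\label{le:diss}
The laws $\rho_s$ of \eqref{eq:sde} satisfy
\begin{equation}\label{eq:diss}
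\frac d{ds}\F(\rho_s)\le-\frac{\tau^2}4\iota(\rho_s)+c\he,\qquad
\EE\,\rr(\theta_s)^2\le c\int_s^{s+1}\iota(\rho_{s'})\,ds'+c\he .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square in $\iota$, integrating by parts and using $|\nabla^2V|\le c$, we get
\begin{equation}\label{eq:grad}
\EE_\rho\big[|\nabla V|^2+\tau^2|\nabla\log\rho|^2\big]=\tau^2N\iota(\rho)+2\tau\EE_\rho\operatorname{tr}\nabla^2V\le cN(\iota(\rho)+p).
\end{equation}
Here $e_s=\nabla V(\theta_s)-\nabla V(\theta_{\us})-f_{\us}$. Put $\Delta=\sigma(B_s-B_{\us})$. As $\nabla V$ is Lipschitz and $h$ is small,
\begin{equation}\label{eq:step}
|\theta_s-\Delta-\theta_{\us}|\le ch\,(|\nabla V(\theta_s)|+|\Delta|+|f_{\us}|).
\end{equation}
By Lemma \ref{le:reg} iii), $\nabla V(\theta_s)-\nabla V(\theta_s-\Delta)$ differs from $\nabla^2V(\theta_s)\Delta$ by a term of second moment at most $cNp^2h^2$. The Gaussian vector $\Delta$ is independent of $\theta_s-\Delta$, so
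\[
\EE[\Delta|\theta_s]=-\sigma^2(s-\us)\nabla\log\rho_s(\theta_s).
\]
Together with \eqref{eq:sub}, \eqref{eq:grad} and \eqref{eq:step}, these facts give $\frac1N\EE|\bar e_s|^2\le c(h^2\iota(\rho_s)+\he)$. The first inequality now follows from \eqref{eq:diss0}.

The same bound gives $\frac1NW_2(\rho_s,\rho_{s'})^2\le c\int_s^{s+1}\iota+c\he$ for $s'\in[s,s+1]$. Since $\rr$ is $cN^{-1/2}$-Lipschitz, the second inequality follows by averaging \eqref{eq:static} over $s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:res}]
We may take $S\ge1$. We have $\F\ge-L$ and, by convexity of entropy, $\F(\rho_0)\le L+\tau\Ent(\nu^0)\le c$. Thus \eqref{eq:diss} gives $\int_0^{S+1}\iota(\rho_s)\,ds\le c(1+S\he)$ and
\begin{equation}\label{eq:avg}
\frac1S\int_0^S\EE\,\rr(\theta_{\us})^2ds\le c\,(S^{-1}+\he).
\end{equation}
Since $|r(\nu)-r(\nu')|\le c\|\Lambda(\nu)-\Lambda(\nu')\|$, the theorem follows from \eqref{eq:sub}.
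\end{proof}

\subsection{Confinement below the second critical level}\label{se:conf}

Assume $J^\sigma(\nu^0)<\ell_1$ and fix $\ell',\ell$ with $J^\sigma(\nu^0)<\ell'<\ell<\ell_1$. Arguing by contradiction with Lemma \ref{le:comp} iii), we find for each $\alpha>0$ a number $\delta>0$, independent of $n$, $N$ and the sample, with this property: if $\rr(\theta)\le\delta$ and $\G(\theta)\le\ell+\delta$, then for some minimiser $\nu^\star$
\begin{equation}\label{eq:loc}
\|\Lambda(\nu^\theta)-\Lambda(\nu^\star)\|+\|\bh[G\nu^\theta]-\bh[\nu^\star]\|_\infty+|\G(\theta)-\ell_0|\le\alpha .
\end{equation}

\begin{lemma}\label{le:conf}
There is $\eta\ge1/C$ such that, if $\he\le\eta$, then for all $s\ge0$
\[
\PP(\G(\theta_s)\ge\ell)\le(1+\#\{l:s_l<s\})\,e^{-\eta N}.
\]
\end{lemma}

\begin{proof}
By a union bound it suffices to show, for each $s_*\ge0$, that the event
\[
A=\{\G(\theta_{s_*})\ge\ell,\ \G(\theta_{s_l})<\ell\text{ for all }s_l<s_*\}
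\]
has probability less than $e^{-\eta N}$. Suppose not. Let $\QQ=\PP(\cdot|A)$, so that $H(\QQ|\PP)\le\eta N$, and let $\tilde\rho_s$ be the law of $\theta_s$ under $\QQ$. We show that $\F(\tilde\rho_{s_*})\le\ell'+c\eta$ if $\eta$ is small. This is a contradiction, since \eqref{eq:sand} gives $\F(\tilde\rho_{s_*})\ge\ell-c\sqrt\eta$.

\textbf{Step 1: $\F(\tilde\rho_0)\le\ell'$.} The law $\rho_0$ is a product and $\hat J(\nu^\theta)$ has small differences. The bounded-difference inequality with \eqref{eq:dv}, and then Lemma \ref{le:stein}, give
\[
\EE_{\tilde\rho_0}\hat J\le\EE_{\rho_0}\hat J+c\sqrt\eta\le J(\nu^0)+c\sqrt\eta.
\]
For $y\in(0,1]$, applying \eqref{eq:dv} to $y\log(d\rho_0/d\gamma^{\otimes N})$ and using Jensen's inequality gives
\[
\frac1NH(\tilde\rho_0|\gamma^{\otimes N})\le\Big(1+\frac1y\Big)\eta+\frac1y\log\int\Big(\frac{d\nu^0}{d\bg}\Big)^{1+y}d\bg .
\]
The last term tends to $\Ent(\nu^0)$ as $y\to0$. Choose $y$ small, and then $\eta$.

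\textbf{Step 2: dissipation under $\QQ$.} By Girsanov's theorem under finite entropy \cite{Leo}, there is a progressive process $b$ such that $B-\int b\,ds$ is a $\QQ$-Brownian motion and $\EE_\QQ\int|b_s|^2ds\le2\eta N$. By \eqref{eq:dv} and \eqref{eq:sub},
\[
\EE_\QQ|\Delta|^2\le cNph,\qquad \EE_\QQ|f_{\us}|^2\le c(1+\eta N).
\]
Recall that $ph\le\sqrt\eta$ and $1/N\le\eta$. Then \eqref{eq:grad} and \eqref{eq:step} give
\begin{equation}\label{eq:q}
\frac1N\EE_\QQ\big[|\theta_s-\theta_{\us}|^2+|e_s|^2\big]\le c\,(h^2\iota(\tilde\rho_s)+\sqrt\eta).
\end{equation}
Applying \eqref{eq:diss0} with $e+\sigma b$ in place of $e$, we obtain
\begin{equation}\label{eq:qd}
\frac d{ds}\F(\tilde\rho_s)\le-\frac{\tau^2}4\iota(\tilde\rho_s)+c\sqrt\eta+\frac cN\EE_\QQ|b_s|^2 .
\end{equation}

\textbf{Step 3.} Take $\alpha=(\ell'-\ell_0)/2$ in \eqref{eq:loc}. Let $s<s_*$ and suppose that $\iota(\tilde\rho_s)$ and $\sqrt\eta$ are at most $\iota_0\le1$. Under $\QQ$ we have $\G(\theta_{\us})<\ell$. By \eqref{eq:static}, \eqref{eq:q} and Chebyshev's inequality, $\theta_s$ satisfies the hypotheses of \eqref{eq:loc} outside an event of $\QQ$-probability at most $c\iota_0/\delta^2$. Then \eqref{eq:sand} gives
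\[
\F(\tilde\rho_s)\le\ell_0+\alpha+C\iota_0<\ell'
\]
for a suitably small $\iota_0$, which we now fix.

Thus $\iota(\tilde\rho_s)>\iota_0$ whenever $\F(\tilde\rho_s)\ge\ell'$. For $\eta$ small, \eqref{eq:qd} gives $\frac d{ds}(\F(\tilde\rho_s)-\ell')_+\le\frac cN\EE_\QQ|b_s|^2$ on $(0,s_*)$. Integrate and use Step 1.
\end{proof}

We may replace $h$ by $\max(h,1/(pN))$, and give length $h$ to all steps that start after time $S$. This does not affect the statements to be proved. If $[0,S]$ contains at most $e^{\eta N/2}$ steps, Lemma \ref{le:conf} then gives
\begin{equation}\label{eq:exit}
\PP(\G(\theta_s)\ge\ell)\le C\he\,(1+(s-S)_+),\qquad s\ge0.
\end{equation}
This is trivially true also when $\he>\eta$. If $\ell_1=\infty$, we take $\ell$ above the uniform bound on $\G$, and \eqref{eq:exit} holds for any number of steps.

\subsection{An error bound for the risk and proof of Theorem \ref{th:main}}\label{se:risk}

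We work in the o-minimal structure $\R_{\rm an}$, in which analytic functions restricted to compact boxes are definable. We use the following facts \cite[Section 4]{DM}.
\begin{itemize}
\item An infinite definable subset of $\R$ contains an interval. A definable subset of $\R^2$ with infinitely many infinite fibres has interior points.
\item Definable sets have finitely many components, each connected by piecewise $C^1$ paths, and definable choices can be made.
\item Definable maps on open sets are $C^2$ on a dense open subset.
\item A definable function of one variable is piecewise $C^1$ and monotone, with a number of pieces that is bounded in definable families.
\end{itemize}

\begin{lemma}\label{le:bertini}
Let $Q\subset\R^k$ be a compact box and $I$ a compact interval. Let $\sJ,\sE$ (scalar) and $\psi$ (vector-valued) be analytic functions of $(y,\tau)$ near $Q\times I$ such that
\begin{equation}\label{eq:form}
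|d\sJ+\tau\,d\sE|\le C|\psi|,
\end{equation}
the differentials being taken in $(y,\tau)$. Put $Z_\tau=\{y\in Q:\psi(y,\tau)=0\}$ and
\[
D(y,\tau)=\min\{1,\dist(\sJ(y,\tau),\sJ(Z_\tau,\tau))\}.
\]
Then for all but finitely many $\tau\in I$, the set $\sJ(Z_\tau,\tau)$ is finite and $D(\cdot,\tau)\le K_\tau|\psi(\cdot,\tau)|$ on $Q$ for some $K_\tau<\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose that $\sJ(Z_\tau,\tau)$ is infinite for infinitely many $\tau$. Then on an open set of pairs $(\tau,x)$ there is a $C^2$ map $y(\tau,x)\in Z_\tau$ with $\sJ(y(\tau,x),\tau)=x$. Pulling back \eqref{eq:form} gives $dx=-\tau\,d\sE$. Exterior differentiation gives $d\tau\wedge d\sE=0$, hence $d\tau\wedge dx=0$, which is absurd.

\textbf{Step 2.} The set of $\tau$ for which no $K_\tau$ exists is definable. Suppose that it contains an interval $I'$. For $\tau\in I'$, compactness shows that $Z_\tau\ne\emptyset$. For $\epsilon>0$ choose definably a maximiser $y_\epsilon(\tau)$ of $D(\cdot,\tau)$ on $\{y\in Q:|\psi(y,\tau)|\le\epsilon\}$. The limit $y_0(\tau)=\lim_{\epsilon\to0}y_\epsilon(\tau)$ exists, is definable and lies in $Z_\tau$.

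Write $\sJ_\epsilon,\sE_\epsilon$ for the values at $(y_\epsilon(\tau),\tau)$. The ratio $D(y_\epsilon(\tau),\tau)/\epsilon$ is unbounded and eventually monotone as $\epsilon\to0$. Therefore
\begin{equation}\label{eq:blow}
|\sJ_\epsilon(\tau)-\sJ_0(\tau)|/\epsilon\to\infty\qquad\text{for every }\tau\in I'.
\end{equation}

After shrinking $I'$, there is $\epsilon_0>0$ such that, for every $\tau\in I'$, the coordinates of $\epsilon\mapsto y_\epsilon(\tau)$ are $C^1$ and monotone on $(0,\epsilon_0)$. These curves have bounded length. Put
\[
\Phi_\epsilon=\sJ_\epsilon-\sJ_0+\tau(\sE_\epsilon-\sE_0).
\]
Integrating \eqref{eq:form} along the curves gives $|\Phi_\epsilon|\le C\epsilon$ on $I'$.

As functions of $\tau$, both $\Phi_\epsilon$ and the coordinates of $y_\epsilon$ have a bounded number of monotone pieces. So $\int_{I'}|\Phi_\epsilon'|\le C\epsilon$ and $\int_{I'}|y_\epsilon'|\le C$. On the other hand, \eqref{eq:form} gives, outside a finite set,
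\[
|\Phi_\epsilon'-(\sE_\epsilon-\sE_0)|\le C\epsilon\,(1+|y_\epsilon'|).
\]
Hence $\int_{I'}|\sE_\epsilon-\sE_0|\le C\epsilon$, and then $\int_{I'}|\sJ_\epsilon-\sJ_0|\le C\epsilon$. By Fatou's lemma this contradicts \eqref{eq:blow}.
\end{proof}

\begin{proposition}\label{pr:eb}
Let Assumption \ref{as:2} hold. For every $\sigma>0$ we have $\ell_1>\ell_0$ and, for some $\beta\in(0,1]$,
\begin{equation}\label{eq:eb}
\dist(J(\nu),\mathcal R_\sigma)\le C\,r(\nu)^\beta\qquad\text{for all }\nu\in\V .
\end{equation}
For all $\sigma$ outside a set $\Sigma$ which is finite or a sequence tending to $0$, one can take $\beta=1$, the set $\mathcal R_\sigma$ is finite, and all minimisers have the same risk.
\end{proposition}

\begin{proof}
\textbf{Step 1: an analytic equation.} For $v\in C_b(E)$ let $\mu[v]_t\propto e^{-v(t,\cdot)}\gamma$, and put
\[
\Psi(v,\tau)=\tau v-\bh[\mu[v]],\qquad \sJ(v)=J(\mu[v]),\qquad\sE(v)=\Ent(\mu[v]).
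\]
The stationary controls are exactly the $\mu[v]$ with $\Psi(v,\tau)=0$.

These three maps are analytic. Indeed, the density of $\mu[v]$ is holomorphic in $v$ near each real point. For small complex perturbations of $v$, Gronwall's lemma keeps $X$ in the neighbourhood of Assumption \ref{as:2}. Thus $X$ and $P$ are holomorphic in the perturbation and bounded uniformly in $z$.

Let $\dot\mu$ be the variation of $\mu[v]$ in a direction $\dot v$. The variation of $\sJ$ is $\int\bh[\mu[v]]\,d\dot\mu$, and that of $\sE$ is $-\int v\,d\dot\mu$. Hence
\begin{equation}\label{eq:form2}
|(d\sJ+\tau\,d\sE)(\dot v)|=\Big|\int\Psi\,d\dot\mu\Big|\le2\|\Psi\|_\infty\|\dot v\|_\infty .
\end{equation}

\textbf{Step 2: Lyapunov--Schmidt reduction.} By Lemma \ref{le:comp} i), the map $v\mapsto\bh[\mu[v]]$ is compact, and hence so is its derivative. Thus $\partial_v\Psi$ is Fredholm of index zero. Moreover, for a compact interval $I\subset(0,\infty)$, the zeros of $\Psi$ with $\tau\in I$ form a compact set.

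At a zero $(v_0,\tau_0)$ choose a finite-rank operator $A$ such that $\partial_v\Psi+A$ is invertible. By the analytic inverse function theorem, the equation
\[
\Psi(W,\tau)+A(W-v_0)=y
\]
has a unique solution $W(y,\tau)$ near $v_0$ for $(y,\tau)$ near $(0,\tau_0)$, and $W$ is analytic and Lipschitz. For $y$ in a small box $Q$ in the range of $A$, put $\psi(y,\tau)=\Psi(W(y,\tau),\tau)$, which lies in the range of $A$. By \eqref{eq:form2}, the functions $\sJ\circ W$, $\sE\circ W$ and $\psi$ satisfy \eqref{eq:form}.

Let $(v,\tau)$ be near $(v_0,\tau_0)$ and put $y=A(v-v_0)\in Q$. Then $v=W(y+\Psi(v,\tau),\tau)$, so
\begin{equation}\label{eq:ls}
\|v-W(y,\tau)\|_\infty+|\psi(y,\tau)|\le C\|\Psi(v,\tau)\|_\infty .
\end{equation}
Finitely many such neighbourhoods cover the zeros with $\tau\in I$.

\textbf{Step 3: the error bound.} Fix $\tau\in I$. Given $\nu\in\V$, put $v=\bh[G\nu]/\tau$, so that $\mu[v]=GG\nu$. Since $\|G\nu-GG\nu\|_\TV\le c\,r(\nu)$,
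\begin{equation}\label{eq:two}
\|\Psi(v,\tau)\|_\infty+|J(\nu)-\sJ(v)|\le c\,r(\nu).
\end{equation}
It suffices to prove \eqref{eq:eb} for small $r(\nu)$. Then $(v,\tau)$ lies in one of the neighbourhoods, by Lemma \ref{le:comp} iii). In each of them $\sJ(W(Z_\tau,\tau))\subset\mathcal R_\sigma$, and these sets cover $\mathcal R_\sigma$.

For all but finitely many $\tau\in I$, Lemma \ref{le:bertini}, \eqref{eq:ls} and \eqref{eq:two} show that $\mathcal R_\sigma$ is finite and that \eqref{eq:eb} holds with $\beta=1$. For the other $\tau$, use instead the \L ojasiewicz inequality $\min\{1,\dist(y,Z_\tau)\}\le C|\psi(y,\tau)|^\beta$ on $Q$ \cite[Section 4]{DM}.

\textbf{Step 4: critical levels.} By \eqref{eq:form}, $(\sJ+\tau\sE)\circ W$ is constant on each component of $Z_\tau$. So $J^\sigma$ has finitely many critical values, and $\ell_1>\ell_0$.

The function $\tau\mapsto\ell_0(\tau)$ is concave, and the entropy of any minimiser is a supergradient. Where it is differentiable, all minimisers therefore have the same entropy, and hence the same risk. On $I$ it is the minimum of $(\sJ+\tau\sE)\circ W$ over finitely many sets $Z_\tau$. It is thus definable, and differentiable outside a finite set.

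We have shown that the exceptional values of $\sigma$ are locally finite in $(0,\infty)$. No large $\sigma$ is exceptional, by Theorem \ref{th:last} ii), whose proof below is independent of this section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part i) and the last assertion follow from Theorem \ref{th:res}, Proposition \ref{pr:eb} and Jensen's inequality.

For ii), take $\alpha$ in \eqref{eq:loc} smaller than half of every gap in $\mathcal R_\sigma$. If $\G(\theta)<\ell$ and $\rr(\theta)\le\delta$, then $J^\star$ is the point of $\mathcal R_\sigma$ closest to $J(\nu^\theta)$. By \eqref{eq:eb} and boundedness of $J$, for every $\theta$,
\[
|J(\nu^\theta)-J^\star|\le C\big(\rr(\theta)+\mathbf 1_{\{\G(\theta)\ge\ell\}}\big).
\]
Conclude by \eqref{eq:avg}, \eqref{eq:exit} and \eqref{eq:sub}.
\end{proof}

\subsection{The last iterate and proof of Theorem \ref{th:last}}

\begin{lemma}\label{le:gap}
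Let $\nu^\star$ be stationary. There is a number $F^\star$ with $|F^\star|\le c$ such that, for every $\rho$,
\[
|\F(\rho)-F^\star|\le c\,\Theta,\qquad\Theta:=\iota(\rho)+\he+\EE_\rho\|\Lambda(\nu^\theta)-\Lambda(\nu^\star)\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u=\bh[\nu^\star](k/n,\cdot)$ on $I_k$. Put $\mu=\Gamma[u]$ and $F^\star=\hat J(\mu)+\tau\Ent(\mu)$. Then $\|\hh[\mu]-u\|\le\D+c/n$, and \eqref{eq:static} gives $\EE_\rho\|\hh[\nu^\theta]-u\|^2\le c\Theta$.

By \eqref{eq:dv}, $H(\rho_j|\mu_j)\le2H(\rho_j|\pi_j)+\chi^2(\pi_j|\mu_j)$. So \eqref{eq:cond} and \eqref{eq:lsi} yield
\begin{equation}\label{eq:hj}
\frac1N\sum_j\EE_\rho H(\rho_j|\mu_j)\le c\Theta .
\end{equation}
With $\psi^\theta=\int_0^1\hh[\mu+y(\nu^\theta-\mu)]\,dy-u$, we have the identity
\[
\F(\rho)-F^\star=\frac\tau NH\Big(\rho\,\Big|\bigotimes_j\mu_j\Big)+\EE_\rho\int\psi^\theta d(\nu^\theta-\mu).
\]
The first term lies in $[0,c\Theta]$ by tensorisation and \eqref{eq:hj}.

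For the second, note that $w\mapsto\int_0^1\hh[\mu+y(w-\mu)]\,dy$ is $2$-smooth. Hence \eqref{eq:st2} and \eqref{eq:hj} give $\EE_\rho\|\psi^\theta\|^2\le c\Theta$. Since $\psi^\theta$ is bounded, \eqref{eq:dv} gives
\[
\Big|\int\psi_j^\theta\,d(\rho_j-\mu_j)\Big|\le H(\rho_j|\mu_j)+c\int|\psi_j^\theta|^2d\gamma.
\]
Now use \eqref{eq:st1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:last}]
\textbf{i)} We may assume that $S$ is a grid time. Put $Y(s)=\F(\rho_s)-F^\star$. By Lemma \ref{le:gap}, \eqref{eq:stab} and \eqref{eq:static}, $|Y(s)|\le c_K(\iota(\rho_s)+\he)$. So \eqref{eq:diss} gives
\[
Y'\le-\lambda|Y|+c_K\he.
\]
From $Y'\le-\lambda Y+c_K\he$ we get $Y(S)\le c_K(e^{-\lambda S}+\he)$. From $(e^{-\lambda s}Y)'\le c_Ke^{-\lambda s}\he$, integrated over $[S+1,\infty)$, and $Y\ge-c$, we get $Y(S+1)\ge-c_K\he$. The two inequalities in \eqref{eq:diss} now give
\[
\EE\,\rr(\theta_S)^2\le c\,(Y(S)-Y(S+1))+c\he\le c_K(e^{-\lambda S}+\he).
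\]
Conclude by \eqref{eq:stab} and \eqref{eq:sub}.

\textbf{ii)} Write $[u]=\|\nabla_au\|_\infty$. Let $c_L$ be the constant in Lemma \ref{le:reg} ii), and assume $\tau\kappa\ge3c_L$. Then $\bh[\nu](t,\cdot)+\tau U$ is $2c_L$-strongly convex. Synchronous coupling of the associated Langevin diffusions gives
\[
\mathcal W(G\nu',\nu^\star)\le\frac{[\bh[\nu']-\bh[\nu^\star]]}{2c_L},\qquad\text{hence}\qquad[\bh[G\nu']-\bh[\nu^\star]]\le\tfrac12[\bh[\nu']-\bh[\nu^\star]].
\]
Take $\nu'=G\nu$. Since $\|\nu'-G\nu'\|_\TV\le c\,r(\nu)$, we have $[\bh[\nu']-\bh[G\nu']]\le c\,r(\nu)$. It follows that $[\bh[\nu']-\bh[\nu^\star]]\le c\,r(\nu)$, and then $\mathcal W(G\nu',\nu^\star)\le c\,r(\nu)$. The triangle inequality along $\nu,\nu',G\nu',\nu^\star$ gives \eqref{eq:stab}.

\textbf{iii)} The map $\mathcal T(u)=\bh[\Gamma[u]]$ is $C^1$ and compact on $C_b(E)$. By non-degeneracy and the Fredholm alternative, $\|u-\bh[\nu^\star]\|_\infty\le C\|u-\mathcal T(u)\|_\infty$ for $u$ near $\bh[\nu^\star]$. Apply this to $u=\bh[G\nu^\theta]$, for which $\|u-\mathcal T(u)\|_\infty\le c\,r(\nu^\theta)$. With \eqref{eq:loc} we obtain, for every $\theta$,
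\[
\|\Lambda(\nu^\theta)-\Lambda(\nu^\star)\|\le C\big(\rr(\theta)+\mathbf 1_{\{\G(\theta)\ge\ell\}}\big).
\]
By \eqref{eq:exit}, the argument for i) applies with $Y'\le-|Y|/C+C\he\,(1+(s-S)_+)$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:sharp}}

Let $\gamma$ be standard Gaussian, $\xi=0$ and $\varphi(a)=\operatorname{erf}(a/\sqrt2)$. This function is odd, $1$-Lipschitz and uniform on $[-1,1]$ under $\gamma$. Put $m=\int\varphi\,d\nu$. If $\nu_t\propto e^{b\varphi}\gamma$, then $m=\mathcal L(b):=\coth b-1/b$. The function $\mathcal L$ is odd and increasing, and $0<b/3-\mathcal L(b)\le b^3/45$ for $b>0$. Our conditional estimates also apply with $\M^{N_1}$ as the population law, and then $\D=0$. We write $\bar\zeta$ for the sample mean of $\zeta$.

\textbf{i)} Take $d=2$, $\phi=\varphi(a)(1,4\sin^3x_1\cos x_1)$ and $g=(1-x_2)^2$. Then $J=\Phi(m)$ and $\bh=\Phi'(m)\varphi$, where $\Phi(m)=(1-\sin^4m)^2$. As $\Phi(1)<1/2$, we have $J(\nu^\star)\le\ell_0\le1/2$ for small $\sigma$.

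The Hamiltonian part of the drift is at most $c_L(|m|^3+1/n)$, and the term $1/n$ is absent in Scheme A. Choose $\alpha>0$ such that $\Phi\ge9/10$ on $[-2\alpha,2\alpha]$ and $c_L(8\alpha^3+1/n)\le\tau\alpha$ for large $n$. Run the scheme without the Hamiltonian, with the same initial weights and noise, and let $\bar m_l$ be its value of $m$.

As long as $|m|\le2\alpha$, the largest distance $D_l$ between corresponding weights satisfies
\[
D_{l+1}\le D_l+\tau(s_{l+1}-s_l)(\alpha-D_l).
\]
By induction, $D_l\le\alpha$ and $|m|\le2\alpha$ as long as $|\bar m_l|\le\alpha$. Each $\bar m_l$ is an average of $N$ independent centred variables in $[-1,1]$. Hoeffding's inequality and a union bound give the claim.

\textbf{ii)} Take $d=1$, $\phi=\varphi(a)$, $g=\zeta x-x^2/2$ with $\zeta$ a uniform sign, and $\tau=1/3$. Then $J=-m^2/2$. Stationarity means $m=\mathcal L(3m)$, so $\bg$ is the only stationary control.

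For the empirical problem, $\bh^{N_1}=(\bar\zeta-m)\varphi$. Stationarity now means $m=\mathcal L(b)$ with $\mathcal L(b)-b/3=\bar\zeta$, which forces $|m|\ge|\bar\zeta|^{1/3}/C$. By Theorem \ref{th:res} and Lemma \ref{le:comp} iii) for that problem, the value of $m$ at $\bar\nu_S$ approaches the set of such solutions in probability. Fatou's lemma gives
\[
\liminf\EE J(\bar\nu_S)^2\ge\EE|\bar\zeta|^{4/3}/C\ge N_1^{-2/3}/C.
\]

\textbf{iii)} Take $d=1$, $g=x$, $\tau=1$ and $\phi$ independent of $x$. Then $G\nu=\nu^\star$ for all $\nu$, so $K=1$.

For $\phi=t$ we have $J_n-J=-1/(2n)$.

For $\phi=\zeta\varphi(a)$ with $\zeta$ uniform on $\{0,1\}$, the risk tends to $-\frac12\mathcal L(\bar\zeta)$. Its mean square distance from $J^\star=-\frac12\mathcal L(\frac12)$ is of order $1/N_1$. Also, the expected risk starts at $0\ne J^\star$ and moves by at most $C\sqrt s$ in time $s\le1$. This gives the lower bound $1/(CS)$ for $S\ge1$.

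Finally take $\phi=\alpha\cos a$ with $|\alpha|\le1/2$ and a small constant step $h$; in Scheme A take initial weights constant in $t$. The $N$ particles are independent Euler chains for the strongly convex potential $W=a^2/2+\alpha\cos a$. Their invariant law $\mu_h$ has bounded moments and tends to $\mu\propto e^{-W}$ as $h\to0$. As $S\to\infty$, the error tends to
\[
\alpha^2\big(N^{-1}\operatorname{Var}_{\mu_h}(\cos)+|\mu_h(\cos)-\mu(\cos)|^2\big).
\]
Let $u'=e^W\int_{-\infty}^a(\cos-\mu(\cos))e^{-W}$, so that $u''-W'u'=\cos-\mu(\cos)$. All derivatives of $u$ have polynomial growth. Expanding one Euler step under $\mu_h$ gives
\[
\mu_h(\cos)-\mu(\cos)=-h\,\mu\big(\tfrac12(W')^2u''-W'u'''+\tfrac12u''''\big)+o(h).
\]
The coefficient of $h$ is continuous in $\alpha$. It is non-zero at $\alpha=0$, where $\mu_h(\cos)=e^{-1/(2-h)}$. Any small $\alpha\neq0$ thus gives an error of order $1/N+h^2$. \qed

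\appendix
\section{Measure derivatives and regularity of the forward-backward system}\label{se:app}

A flat derivative of $F$ is a function $F'(w;\omega)$, $\omega\in E$, such that
\[
F(\tilde w)-F(w)=\int_0^1\!\!\int F'(w+y(\tilde w-w);\omega)\,(\tilde w-w)(d\omega)\,dy.
\]
Higher derivatives are defined by iteration. We put $\mathcal W(\nu,\nu')=\int_0^1W_1(\nu_t,\nu'_t)\,dt$ and $\|(x,u)\|_*=|x|+\|u\|_\infty+\|\nabla_au\|_\infty$.

\begin{lemma}\label{le:reg}
The following hold for every data law. In i) and ii) the constant $c=c_L$ depends only on $L$.
\begin{enumerate}[i)]
\item The maps $w\mapsto x_k,q_k$ and all pointwise values of $\Lambda_n(w,z)$ are $3$-smooth.
\item The functions $\bh[\nu],\bh_n[w]$ and their first two derivatives in $a$ are bounded by $c$, and $\bh[\nu]$ is $c$-Lipschitz in $t$. On $\V$ we have $\|\Lambda_n-\Lambda\|_*\le c/n$, and both $\Lambda$ and $\Lambda_n$ are $c$-Lipschitz into $\|\cdot\|_*$, for total variation and for $\mathcal W$.
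\item $|\nabla^2V|\le c$ and $|\nabla V(\theta+\Delta)-\nabla V(\theta)-\nabla^2V(\theta)\Delta|^2\le c\sum_j|\Delta^j|^4$.
\item On $\{\|u\|_\infty\le c_L\}$, the density of $\Gamma[u]$ lies in $[1/c,c]$. This density and its logarithm are $c$-Lipschitz in $u$, both in $L^2(\bg)$ and in the supremum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
All states stay within $L_0$ of $\xi$, and all adjoint states are bounded by $Le^L$.

i) Let $w_k=w(I_k\times\R^p)$, so that $\sum_kw_k=1$. Differentiate \eqref{eq:net} $i\le3$ times, in directions $\delta_{\omega_1},\dots,\delta_{\omega_i}$. By induction on $i$, the derivative $y_k$ of $x_k$ satisfies
\[
|y_{k+1}|\le(1+Lw_k)|y_k|+c\,\big(w_k+\#\{l:\omega_l\in I_k\times\R^p\}\big).
\]
Gronwall's lemma gives $|y_k|\le c$. The same argument, run backwards, applies to $q_k$ and uses the fourth derivatives. The chain rule gives the rest.

ii) The bounds follow from the formulae for the Hamiltonians. By Gronwall's lemma, the change in $(X,P)$ between $\nu$ and $\nu'$ is at most $c\int_0^1|\int\psi_t\,d(\nu_t-\nu_t')|\,dt$. Here $\psi_t=(\phi_t(X_t,\cdot,z),\nabla_x\phi_t(X_t,\cdot,z)^\top P_t)$ is bounded and Lipschitz. The discrete case is identical. Freezing $t$ and the states on $I_k$ causes a local error $c/n^2$, so $|x_k-X_{k/n}|+|q_k-P_{k/n}|\le c/n$.

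iii) Along the line $\theta+y\Delta$, the argument of i) bounds the $i$th derivative of $(x_k,q_k)$ in $y$ by $cm_i$ for $i=1,2$, where $m_i=\frac1N\sum_j|\Delta^j|^i$. With $k=k(j)$,
\[
\nabla_jV=\int\nabla_a\phi_{k/n}(x_k,\theta^j,z)^\top q_{k+1}\,\M^{N_1}(dz)+\tau\nabla U(\theta^j).
\]
Its $i$th derivative is therefore at most $c(|\Delta^j|^i+m_i)$. Square and sum over $j$.

iv) This follows layer by layer from the formula $e^{-u/\tau}/\int e^{-u/\tau}d\gamma$.
\end{proof}

\begin{lemma}\label{le:comp}
\begin{enumerate}[i)]
\item If the densities of $\nu^i\in\V$ converge weakly in $L^1(\bg)$ to that of $\nu$, then $\|\Lambda(\nu^i)-\Lambda(\nu)\|_*\to0$.
\item $J^\sigma$ has a minimiser, and every minimiser is stationary.
\item If $r(\nu^i)\to0$, then there is a stationary $\nu$ such that, along a subsequence, $\|\Lambda(\nu^i)-\Lambda(\nu)\|\to0$, $\|\bh[G\nu^i]-\bh[\nu]\|_\infty\to0$ and $J^\sigma(G\nu^i)\to J^\sigma(\nu)$.
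\end{enumerate}
\end{lemma}

\begin{proof}
i) Take $\psi$ as in the previous proof, computed along $\nu$. For each $z$, the functions $t\mapsto\int_{[0,t]\times\R^p}\psi\,d(\nu^i-\nu)$ are uniformly Lipschitz and tend to zero pointwise, hence uniformly. Gronwall's lemma gives uniform convergence of $X$ and $P$. Conclude by dominated convergence in $z$.

ii) Sublevel sets of $\Ent$ are weakly compact in $L^1(\bg)$, so i) gives a minimiser $\nu$. By convexity of the entropy, for $y\in(0,1)$,
\[
J^\sigma(\nu+y(G\nu-\nu))\le J^\sigma(\nu)-y\tau H(\nu|G\nu)+cy^2.
\]
Hence $\nu=G\nu$.

iii) The densities of $G\nu^i$ are uniformly bounded, so a subsequence has a weak limit $\nu$. By i), $\|\Lambda(G\nu^i)-\Lambda(\nu)\|_*\to0$, and therefore $\Lambda(\nu^i)\to\Lambda(\nu)$. By Lemma \ref{le:reg} iv), the densities of $G\nu^i$ converge in $L^2(\bg)$ to that of $G\nu$. Thus $\nu=G\nu$, and the entropies converge.
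\end{proof}

\end{document}
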